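\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\area}{\mathrm{Area}}
\newcommand{\inte}{\mathrm{Int}}
\newcommand{\Cal}{\mathrm{Cal}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\diff}{{\scriptscriptstyle\mathrm{diff}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}
\newtheorem{ques}{Question}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}

\title{Complexity profiles in $\mathrm{Homeo}(\bbD^2,\partial\bbD^2,\mathrm{Area})$ and non-simplicity of the fragmentation subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
The complexity profile of an area-preserving homeomorphism of the disc, introduced by Le Roux, counts the factors needed to write it as a product of maps supported in discs of area less than $\rho$. Bounding the profile by a function $\varphi$ defines a normal subgroup $N_\varphi$, and all these subgroups are known to be proper. We determine the possible profiles: \emph{up to multiplicative constants, the profiles of the non-trivial elements are exactly the continuous non-increasing functions that dominate $1/\rho$.} This gives all the inclusions between the subgroups $N_\varphi$. We also prove that none of them is simple, and that none of them contains the subgroup defined by the subleading asymptotics of the link spectral invariants. The latter therefore differs from the commutator subgroup, which answers a question of Cristofaro-Gardiner, Humili\`ere, Mak, Seyfaddini and Smith.
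\end{abstract}

\textbf{AMS classification:} 37E30, 57S05, 20F65.

\textbf{Keywords:} area-preserving homeomorphism; fragmentation; normal subgroup; quasi-morphism.

\bigskip
\bigskip

Our subject is the family of normal subgroups of
$$
G=\mathrm{Homeo}(\bbD^2,\partial\bbD^2,\area),
$$
the group of area-preserving homeomorphisms with compact support in the interior of a disc of area one. For $g\in G$ and $\rho\in(0,1]$, let $\|g\|_\rho$ be the least number of factors in a decomposition of $g$ into elements supported in topological discs of area less than $\rho$. Le Roux (\cite{LeRoux}) calls $\rho\mapsto\|g\|_\rho$ the \emph{complexity profile} of $g$. To each non-increasing function $\varphi:(0,1]\to(0,\infty)$ he associates the normal subgroup
$$
N_\varphi=\{g\in G,\ \|g\|_\rho=O(\varphi(\rho))\mbox{ as }\rho\to0\}.
$$
The smallest non-trivial one is $N_{\varphi_0}$, where $\varphi_0(\rho)=1/\rho$.

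\begin{ques}\label{q.main}
Which functions are complexity profiles? Which of the groups $N_\varphi$ are distinct? Is $N_{\varphi_0}$ a simple group?
\end{ques}

These subgroups were designed to attack Fathi's question on the simplicity of $G$ (\cite{Fathi}). The main result of \cite{LeRoux} is an alternative: either a uniform fragmentation property holds and $G$ is simple, or every $N_\varphi$ is proper. Cristofaro-Gardiner, Humili\`ere and Seyfaddini proved by means of periodic Floer homology that $G$ is not simple (\cite{CGHS}), so the second case occurs. Other proofs came from the Floer theory of Lagrangian links (\cite{PS,CGHMSS1}). That theory provides quasi-morphisms $f_k$ on $G$ which converge, on diffeomorphisms, to the Calabi invariant $\Cal$. The resulting picture is summarised in the introduction of \cite{CGHMSS2} by the chain
$$
[G,G]\subset N(\bbD^2)\subsetneq\ker\Cal\subsetneq\mathrm{Hameo}\subset\mathrm{FHomeo}\subsetneq G.
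$$
Here $\mathrm{FHomeo}$ is the group of finite energy homeomorphisms, $\mathrm{Hameo}$ is the group of Oh and M\"uller (\cite{OM}), to which $\Cal$ extends, and $N(\bbD^2)$ consists of those $g\in\ker\Cal$ for which the sequence $(kf_k(g))$ is bounded. The commutator subgroup $[G,G]$ is simple and lies in every non-trivial normal subgroup (\cite{CGHS,CGHMSS2}). The authors of \cite{CGHMSS2} leave open whether the first inclusion is strict, and how the groups $N_\varphi$ are related to this chain. They also ask for a geometric description of $[G,G]$, for which $N_{\varphi_0}$ and $N(\bbD^2)$ are the two natural candidates.

To say that every $N_\varphi$ is proper is to say that no single function bounds all the profiles. Our first result describes the profiles completely. Let us say that $\varphi:(0,1]\to(0,\infty)$ is a \emph{gauge} if it is continuous and non-increasing, $\varphi(1)=1$, and $\varphi\geq\varphi_0$.

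\begin{theo}\label{t.profiles}
There is a constant $C$ such that, for every gauge $\varphi$, some $g\in G$ satisfies
$$
C^{-1}\varphi(\rho)\leq\|g\|_\rho\leq C\varphi(\rho)\qquad\mbox{for every }\rho\in(0,1].
$$
One may take $g$ in $\ker\Cal$ and smooth outside one point. Conversely, the profile of any non-trivial element of $G$ lies between two positive multiples of a gauge.
\end{theo}

The classification of Le Roux's subgroups follows. We write $\varphi(\rho^+)$ for the limit of $\varphi$ at $\rho$ from the right.

\begin{theo}\label{t.inclusions}
Let $\varphi,\varphi':(0,1]\to(0,\infty)$ be non-increasing, with $N_\varphi\neq\{\mathrm{Id}\}$. Then $N_\varphi\subset N_{\varphi'}$ if and only if $\varphi(\rho^+)=O(\varphi'(\rho^+))$.
\end{theo}

Fathi and Le Roux deduce perfectness from efficient fragmentation. One might hope that this works element by element, so that a homeomorphism with the smallest possible profile would be a product of commutators. This turns out to be false.

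\begin{theo}\label{t.notsimple}
There is a homomorphism $G\to\bbR$ that maps $N_{\varphi_0}\cap\ker\Cal$ onto $\bbR$. In particular no non-trivial $N_\varphi$ is perfect or simple, and $[G,G]\subsetneq N_{\varphi_0}$.
\end{theo}

The other candidate is ruled out as well.

\begin{theo}\label{t.link}
No subgroup $N_\varphi$ contains $N(\bbD^2)$. In particular $[G,G]\subsetneq N(\bbD^2)$, and $[G,G]$ is the only group of the above chain that lies in some $N_\varphi$.
\end{theo}

All the lower bounds come from one family of quasi-morphisms (Proposition~\ref{p.key}). They vanish on the maps supported in a disc of area less than $A$, but they detect a map which is supported in an arbitrarily thin annulus surrounding a disc of area close to $A$, and which is a product of a fixed number of maps supported in tiny discs. What matters is that neither the defect nor the lower bound on the value depends on the width of the annulus. The construction uses only plane topology. Floer theory enters the paper only through the statements about $\ker\Cal$ and $N(\bbD^2)$.

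Several earlier ideas are involved. Counting oriented patterns is the method of Brooks (\cite{Brooks}) and of Bestvina and Fujiwara (\cite{BF}). Bowden, Hensel and Webb (\cite{BHW}) applied it to actual curves instead of isotopy classes. The closest work is that of Jia and Webb (\cite{JW}), who use curves subject to an area constraint to obtain quasi-morphisms on the Hamiltonian group of the sphere, with applications to fragmentation metrics. Here the curves surround a marked point, and their area is confined to an arbitrarily narrow window. We then integrate over the marked point, in the manner of Gambaudo and Ghys (\cite{GG}), and this allows $A$ to be small. A direct argument about crossing arcs takes the place of Gromov hyperbolicity.

Section~\ref{s.norms} contains the preliminaries and the statement of Proposition~\ref{p.key}. Theorems~\ref{t.profiles} and~\ref{t.inclusions} are deduced from it in section~\ref{s.profiles}, and Theorems~\ref{t.notsimple} and~\ref{t.link} in sections~\ref{s.notsimple} and~\ref{s.link}. The proposition is proved in sections~\ref{s.walls} and~\ref{s.qm}, which do not use sections~\ref{s.profiles} to~\ref{s.link}. Other surfaces are discussed in section~\ref{s.remarks}.

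%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fragmentation norms and quasi-morphisms}\label{s.norms}

We use polar coordinates $(z,\theta)\in[0,1]\times\bbR/\bbZ$ on $\bbD^2$, where $z$ is the area of the concentric disc bounded by the circle through the point. The area form is $dz\wedge d\theta$. A \emph{disc} is always a closed embedded disc. The group $G$ carries the $C^0$ topology, $G^\diff$ is its subgroup of $C^\infty$-diffeomorphisms, and $[a,b]=aba^{-1}b^{-1}$. The letter $C$ denotes absolute constants, which may change from line to line.

\subsection*{Known properties of the norms}

The \emph{size} of $g\in G$ is the infimum of the areas of the discs containing its support. It is enough to consider smooth discs. Thus $\|g\|_\rho$ is the word length of $g$ with respect to the elements of size less than $\rho$. It is finite, subadditive, and invariant under inversion and conjugation. We need three more facts from \cite{LeRoux}.
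\begin{itemize}
\item[(L1)] $\|g\|_\rho\geq\area(\mathrm{supp}\,g)/\rho$.
\item[(L2)] For each $\rho\in(0,1)$, we have $\|\cdot\|_\rho\leq2/\rho$ on some neighbourhood of the identity (\cite[Proposition~4.2]{LeRoux}).
\item[(L3)] Every element of $[G^\diff,G^\diff]$ has profile $O(1/\rho)$ (\cite[Proposition~5.1]{LeRoux}).
\end{itemize}

\subsection*{The Calabi invariant}

The Calabi invariant of the time-one map of a compactly supported Hamiltonian is the integral of the Hamiltonian over space and time. By Banyaga's theorem (\cite{Banyaga}), on a connected open surface the compactly supported Hamiltonian diffeomorphisms with zero Calabi invariant form a simple group. For the disc this group is $[G^\diff,G^\diff]$.

Suppose that a sequence of smooth Hamiltonians, supported in a common compact subset of the open disc, converges uniformly, and that their isotopies converge uniformly to an isotopy ending at $g\in G$. Then $g\in\mathrm{Hameo}$, and $\Cal(g)$ is the limit of the Calabi invariants (\cite[Theorem~1.4]{CGHMSS1}). The notation $\ker\Cal$ always refers to this extension.

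\subsection*{Quasi-morphisms that detect thin annuli}

A map $\mu$ from a group to $\bbR$ is a \emph{quasi-morphism} with \emph{defect} at most $\Delta$ if $|\mu(gh)-\mu(g)-\mu(h)|\leq\Delta$ for all $g,h$. It is \emph{homogeneous} if $\mu(g^n)=n\mu(g)$ for all $n\in\bbZ$. In that case it is invariant under conjugation, additive on commuting elements, and bounded by $2r\Delta$ on products of $r$ commutators. In general, $\lim\mu(g^n)/n$ is a homogeneous quasi-morphism with defect at most $2\Delta$ (see \cite[Chapter~2]{Calegari}).

Let $\bbA=(-20,20)\times\bbR/\bbZ$, with its standard area form. When $0<20\delta<\min(A,1-A)$, the map $(y,\theta)\mapsto(A+\delta y,\theta)$ identifies $\bbA$ with the annulus
$$
\bbA_{A,\delta}=\{|z-A|<20\delta\}\subset\bbD^2
$$
and multiplies areas by $\delta$. A compactly supported area-preserving diffeomorphism $T$ of $\bbA$ thus gives an element $T_{A,\delta}$ of $G^\diff$.

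\begin{prop}\label{p.key}
There are a number $\eps_0\in(0,\frac1{200}]$ and a diffeomorphism $T=[a_1,b_1]\cdots[a_r,b_r]$ of $\bbA$, where $a_i$ and $b_i$ are area-preserving diffeomorphisms supported in the interior of a smooth disc $U_i\subset\bbA$, with the following property. Whenever $0<\delta\leq\eps_0A$ and $A+20\delta<1$, there is a homogeneous quasi-morphism $\mu=\mu_{A,\delta}$ on $G$ such that
\begin{enumerate}
\item the defect of $\mu$ is at most $72$,
\item $\mu$ vanishes on the elements of size less than $A$,
\item $\mu(T_{A,\delta})\geq A/2$.
\end{enumerate}
\end{prop}

The map $T$ is fixed once and for all, so $r$ is an absolute constant. The first two items give
\begin{equation}\label{e.lower}
|\mu_{A,\delta}(g)|\leq72\,\|g\|_\rho\qquad\mbox{for all }g\in G\mbox{ and }\rho\leq A.
\end{equation}
Moreover $T$ is generated by a compactly supported Hamiltonian with zero integral. After rescaling, $T_{A,\delta}$ is generated by a Hamiltonian which is supported in $\bbA_{A,\delta}$, has zero integral, and is bounded by $C\delta$.

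%%%%%%%%%%%%%%%%%%%%%%%%
\section{Every gauge is a profile}\label{s.profiles}

\subsection*{Fragmentation of the powers of $T_{A,\delta}$}

By (\ref{e.lower}), the $\rho$-norm of $T_{A,\delta}^n$ is at least $nA/144$ for $\rho\leq A$. We need a matching upper bound. The two lemmas below rely on standard displacement tricks, see for instance \cite{BIP} and \cite[section~5]{LeRoux}.

\begin{lemm}\label{l.commutator}
If $a,b\in G$ are supported in the interior of a smooth disc of area at most $s\leq\frac13$, then $\|[a,b]\|_\rho\leq C(1+s/\rho)$ for every $\rho\in(0,1]$.
\end{lemm}

\begin{proof}
Fix $h_0\in G^\diff$ that moves $\{z\leq\frac13\}$ off itself. After composing with a map supported outside this disc we may assume $\Cal(h_0)=0$, and then $\|h_0\|_\rho\leq C/\rho$ by (L3). Conjugating by a homothety gives $h$ that moves $\{z\leq s\}$ off itself, with $\|h\|_\rho\leq C(1+s/\rho)$. Up to conjugacy, $a$ and $b$ are supported in $\{z\leq s\}$. Then $[a,b]=[a,[b,h]]$, which is a product of four conjugates of $h^{\pm1}$.
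\end{proof}

\begin{lemm}\label{l.powers}
Let $A,\delta$ be as in Proposition~\ref{p.key}, and $t=T_{A,\delta}$.
\begin{enumerate}
\item For every integer $n\geq0$ and all $s,\rho\in(0,1]$,
$$
\|t^n\|_\rho\leq C\left(1+\frac{nA}{s}+\frac{s+n\delta}{\rho}\right).
$$
\item Every homogeneous quasi-morphism $\mu$ on $G$ with defect at most $72$ satisfies $|\mu(t)|\leq C_1A$, where $C_1$ is an absolute constant.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $N=\max(1,\lfloor s/(9A)\rfloor)$, so that $N\geq s/(18A)$ and $NA\leq1$. The map $t$ is supported in the disc $D=\{z\leq A+20\delta\}$, whose area is less than $2A$. If $N\geq2$ then $3NA\leq s/3$, and we choose $h\in G^\diff$, supported in $\{z<3NA\}$, such that $D,h(D),\dots,h^{N-1}(D)$ are pairwise disjoint. A suitable conjugate of a cut-off rotation will do. If $N=1$ we take $h=\mathrm{Id}$.

Put $t_i=h^ith^{-i}$ for $0\leq i<N$. Write $n=m_0+\dots+m_{N-1}$ with $0\leq m_i\leq\lceil n/N\rceil$, and set
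$$
u=\prod_{i=0}^{N-2}t_i^{\,m_{i+1}+\dots+m_{N-1}},\qquad v=\prod_{i=0}^{N-1}t_i^{\,m_i}.
$$
As the $t_i$ commute, we have $t^n=[u,h]\,v$. Lemma~\ref{l.commutator} gives $\|[u,h]\|_\rho\leq C(1+s/\rho)$.

The map $v$ is a product of at most $\lceil n/N\rceil$ maps of the form $t_I=\prod_{i\in I}t_i$, where the cardinalities of the sets $I$ add up to $n$. Since the discs $h^i(D)$ are disjoint, each $t_I$ is a product of $r$ commutators. The two entries of each commutator are supported in a union of $|I|$ disjoint discs of area at most $40\delta$. Joining these by thin bands gives a single disc of area at most $41|I|\delta\leq41\eps_0<\frac13$. By Lemma~\ref{l.commutator}, $\|t_I\|_\rho\leq C(1+|I|\delta/\rho)$. Hence $\|v\|_\rho\leq C(1+n/N+n\delta/\rho)$, and the first item follows.

For the second item take $s=1$ and $I=\{0,\dots,N-1\}$. Then $N|\mu(t)|=|\mu(t_I)|\leq144r$.
\end{proof}

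\subsection*{Construction of an element with a given profile}

\begin{proof}[Proof of the first part of Theorem~\ref{t.profiles}]
Fix an absolute constant $\Lambda\geq4$ such that $C_1/(\Lambda-1)\leq\frac18$. Let $\varphi$ be a gauge. Choose numbers $1=\rho_0>\rho_1>\cdots$ with $\varphi(\rho_j)=\Lambda^j$. They tend to $0$. For $j\geq1$ put
$$
A_j=\frac{\rho_j+\rho_{j-1}}2,\qquad n_j=\lfloor\Lambda^j/A_j\rfloor,
$$
so that $\Lambda^j/2\leq n_jA_j\leq\Lambda^j$. Choose $\delta_j\in(0,\eps_0A_j]$ so small that $20\delta_j<A_j-\rho_j$ and
\begin{equation}\label{e.delta}
n_j\min(1,k\delta_j)\leq2^{-j}\log(k+1)\qquad\mbox{for every integer }k\geq1.
\end{equation}
This is possible because, for large $k$, (\ref{e.delta}) holds whatever $\delta_j$ is. Until section~\ref{s.link} we only use its consequence $n_j\delta_j\leq2^{-j}$.

Let $t_j=T_{A_j,\delta_j}$ and $\mu_j=\mu_{A_j,\delta_j}$. The maps $t_j$ are supported in the disjoint annuli $\{\rho_j<z<\rho_{j-1}\}$, which converge to the origin. Therefore
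$$
g=\prod_{j\geq1}t_j^{\,n_j}
$$
is an element of $G$, smooth outside the origin. Its $j$-th factor is generated by a Hamiltonian supported in the $j$-th annulus, with zero integral, and bounded by $Cn_j\delta_j\leq C2^{-j}$. The partial sums of these Hamiltonians converge uniformly, and so do their isotopies. Hence $g\in\ker\Cal$. Note that the tail $\prod_{i>j}t_i^{n_i}$ has size less than $\rho_j$.

We first bound the profile from below. The quasi-morphism $\mu_j$ vanishes on this tail, and the factors commute. By Proposition~\ref{p.key} and the second item of Lemma~\ref{l.powers},
\begin{equation}\label{e.value}
\mu_j(g)=\sum_{i\leq j}n_i\mu_j(t_i)\geq\frac{\Lambda^j}4-C_1\sum_{i<j}\Lambda^i\geq\frac{\Lambda^j}8.
\end{equation}
Let $\rho\in[\rho_J,\rho_{J-1}]$ with $J\geq1$, so that $\Lambda^{J-1}\leq\varphi(\rho)\leq\Lambda^J$. If $J\geq2$, then (\ref{e.lower}) and (\ref{e.value}) with $j=J-1$ give
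$$
\|g\|_\rho\geq\frac{\Lambda^{J-1}}{576}\geq\frac{\varphi(\rho)}{576\Lambda}.
$$
The same holds for $J=1$, since $g\neq\mathrm{Id}$.

For the upper bound, the product of the factors with $j>J$ has $\rho$-norm at most one. To each factor with $j\leq J$ we apply the first item of Lemma~\ref{l.powers} with $s=\Lambda^{(j-J)/2}$. We get
$$
\|g\|_\rho\leq1+C\sum_{j=1}^J\left(1+\Lambda^{(j+J)/2}+\frac{\Lambda^{(j-J)/2}+2^{-j}}{\rho}\right)\leq C\left(\Lambda^J+\frac1\rho\right)\leq C\varphi(\rho).
$$
\end{proof}

\subsection*{The converse, and the inclusions between the subgroups}

Profiles are step functions, so we have to control their jumps.

\begin{lemm}\label{l.jump}
For every $g\in G$ and $\rho\in(0,1)$ we have $\|g\|_\rho\leq\|g\|_{\rho^+}+2/\rho$.
\end{lemm}

\begin{proof}
For $\kappa\in(\rho,1)$, let $g_\kappa\in G$ be the conjugate of $g$ by the homothety that multiplies areas by $\kappa$. Then $\|g_\kappa\|_\rho\leq\|g\|_{\rho/\kappa}\leq\|g\|_{\rho^+}$. As $\kappa$ tends to $1$, $g_\kappa$ tends to $g$, and we conclude by (L2).
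\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{t.profiles}]
Let $f$ be the profile of an element whose support has area $a>0$. It is non-increasing, takes integer values, and equals $1$ near $\rho=1$. It is continuous from the left, because sizes are bounded by a strict inequality. Its jumps accumulate only at $0$. By (L1) and Lemma~\ref{l.jump}, $f(\rho)\leq(1+2/a)f(\rho^+)$. Linear interpolation on a short interval to the right of each jump gives a continuous non-increasing $\tilde f$ with $\tilde f(1)=1$ and $f\leq\tilde f\leq(1+2/a)f$. By (L1) again, the gauge $\max(\tilde f,\varphi_0)$ also lies between $f$ and $(1+2/a)f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.inclusions}]
Since $N_\varphi$ is non-trivial, (L1) gives $1/\rho=O(\varphi(\rho^+))$. By Lemma~\ref{l.jump}, every $g\in N_\varphi$ thus satisfies $\|g\|_\rho=O(\varphi(\rho^+))$. As $\varphi'(\rho^+)\leq\varphi'(\rho)$, the condition is sufficient.

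Suppose that it fails. There is a sequence $s_i\to0$ with $\varphi(s_i^+)/\varphi'(s_i^+)\to\infty$. Moving each $s_i$ slightly to the right, we may assume that $\varphi(s_i^+)/\varphi'(s_i)\to\infty$. Extend $\varphi$ by the constant $\varphi(1)$ beyond $1$, and put
$$
\varphi_1(\rho)=\int_0^1\varphi(\rho+t\eps(\rho))\,dt,
$$
where the function $\eps$ is continuous, positive and non-decreasing. Then $\varphi_1$ is continuous, non-increasing, and at most $\varphi$. We choose $\eps$ so small that $\varphi_1(s_i)\geq\frac12\varphi(s_i^+)$ for all $i$. The gauge $\max(\varphi_1/\varphi_1(1),\varphi_0)$ is then $O(\varphi)$ but not $O(\varphi')$, and Theorem~\ref{t.profiles} provides an element of $N_\varphi\setminus N_{\varphi'}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{The subgroups $N_\varphi$ are not simple}\label{s.notsimple}

We assemble a sequence of quasi-morphisms into a homomorphism, as is done for the $f_k$ in \cite{CGHMSS2}.

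\begin{proof}[Proof of Theorem~\ref{t.notsimple}]
Perform the construction of the previous section with the gauge $\varphi_0$. Then $\rho_j=\Lambda^{-j}$, so $\sum A_j<\infty$. Since the defects of the $\mu_j$ are uniformly bounded, the map
$$
\Theta:G\to\bbR^{\bbN}/\ell^\infty,\qquad h\mapsto(\mu_j(h))_{j\geq1}
$$
is a homomorphism to a real vector space. By (\ref{e.value}), $\Theta(g)\neq0$.

For $\alpha\in[0,1]$ let $g_\alpha=\prod_jt_j^{\lfloor\alpha n_j\rfloor}$. The arguments which show that $g$ lies in $N_{\varphi_0}\cap\ker\Cal$ use only upper bounds on the exponents, so they apply to $g_\alpha$. By Lemma~\ref{l.powers},
$$
|\mu_j(g_\alpha)-\alpha\mu_j(g)|\leq\sum_{i\leq j}|\mu_j(t_i)|\leq C_1\sum_{i\geq1}A_i .
$$
Thus $\Theta(g_\alpha)=\alpha\Theta(g)$. Compose $\Theta$ with a linear form that takes the value $1$ at $\Theta(g)$. The image of $N_{\varphi_0}\cap\ker\Cal$ is a subgroup of $\bbR$ containing $[0,1]$, so it is $\bbR$. The other assertions follow, since every non-trivial $N_\varphi$ contains $N_{\varphi_0}$ by (L1).
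\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Link spectral invariants do not control fragmentation}\label{s.link}

The quasi-morphisms $f_k$ are defined by viewing $\bbD^2$ as a hemisphere. We multiply the areas and the invariants of \cite{CGHMSS2} by two, so that $\bbD^2$ has area one. We use the following properties (\cite[Theorems~7.6 and~7.7]{CGHMSS1}, recalled in \cite[sections~1 and~2]{CGHMSS2}).
\begin{itemize}
\item[(F1)] Each $f_k$ is a continuous homogeneous quasi-morphism on $G$, with defect at most $C/k$.
\item[(F2)] If $h$ is the time-one map of a smooth compactly supported Hamiltonian $H$, then $|f_k(h)|\leq\sup|H|$.
\item[(F3)] If moreover $H$ is a function of $z$ alone, extended by zero for $z\geq1$, then $kf_k(h)=S_{k+1}(H)$, where $S_n(H)=\sum_{i\geq1}H(2i/n)$.
\end{itemize}

Let $g$ be the element constructed in section~\ref{s.profiles} from any gauge. Since $t_j$ is a product of $r$ commutators, (F1) and (F2) give $|kf_k(t_j)|\leq C\min(1,k\delta_j)$. By (F1) we also have $f_k(g)=\sum_jn_jf_k(t_j)$. So (\ref{e.delta}) yields
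\begin{equation}\label{e.log}
|kf_k(g)|\leq C_2\log(k+1),
\end{equation}
where $C_2$ does not depend on the gauge. We cancel this growth with a twist taken from a fixed compact set.

\begin{lemm}\label{l.correction}
There are an integer $N_0$ and a compact set $\cK\subset G$, contained in $\ker\Cal$, with the following property. For every real sequence $(b_n)$ with $|b_n|\leq C_2\log n$, some $h\in\cK$ satisfies $kf_k(h)=b_{k+1}$ whenever $k+1\geq N_0$.
\end{lemm}

\begin{proof}[Proof of Theorem~\ref{t.link}]
By (L2) and compactness, $\varphi_\cK(\rho)=\sup_{h\in\cK}\|h\|_\rho$ is finite for each $\rho$, as in \cite[Corollary~7.1]{LeRoux}. Given $\varphi$, choose a gauge which is not $O(\varphi+\varphi_\cK)$, and let $g$ be the corresponding element. By (\ref{e.log}) and the lemma, some $h\in\cK$ satisfies $f_k(h)=f_k(g)$ for all large $k$. Then $gh^{-1}$ lies in $\ker\Cal$, and the sequence $kf_k(gh^{-1})$ is bounded by (F1). So $gh^{-1}\in N(\bbD^2)$. If this element belonged to $N_\varphi$, the profile of $g$ would be $O(\varphi+\varphi_\cK)$, contrary to our choice.
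\end{proof}

\begin{proof}[Proof of the lemma]
Fix a smooth function $\chi$ supported in $[-1,1]$, with $\chi(0)=1$ and $\int\chi=0$. Put $V=\int|\chi'|$. Comparing a Riemann sum with the integral, we get $|\sum_{i\in\bbZ}\chi(a+ib)|\leq V$ for all $a\in\bbR$ and $b>0$.

Let $N_0$ be large. For $N\geq N_0$, let $I_N$ be the set of primes $i\leq\sqrt N$ that do not divide $N$. By Chebyshev's estimate, $|I_N|\geq N^{1/3}$. The fractions $i/N$ with $i\in I_N$ are irreducible, so they are pairwise distinct, and they accumulate only at $0$. Put
$$
H_N(z)=\frac1{|I_N|}\sum_{i\in I_N}\chi\left(\frac{z-2i/N}{\eps_N}\right).
$$
Then $|S_n(H_N)|\leq V$ for all $n$. We choose the numbers $\eps_N>0$ so small that
\begin{itemize}
\item[--] all the bumps, for all $N$, have pairwise disjoint supports, and $H_N$ is supported in $(0,3/\sqrt N)$;
\item[--] for $n\leq e^N$, the sum $S_n(H_N)$ is $1$ if $N$ divides $n$, and $0$ otherwise.
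\end{itemize}

For a sequence $\beta=(\beta_N)_{N\geq N_0}$ with $|\beta_N|\leq N^{1/4}$, let $h_\beta$ be the product of the time-one maps of the Hamiltonians $\beta_NH_N$. It preserves every circle centred at the origin. It depends continuously on $\beta$ for the product topology, so these maps form a compact set $\cK$. Since $\sup|\beta_NH_N|=O(N^{-1/12})$ and $\int H_N=0$, we have $\cK\subset\ker\Cal$. By (F1) and (F3), it remains to solve
$$
\sum_{N\geq N_0}\beta_NS_n(H_N)=b_n\qquad(n\geq N_0)
$$
with $|\beta_N|\leq N^{1/4}$.

This system is triangular with unit diagonal, so it has a unique solution. Set $\beta_N=0$ for $N<N_0$. Let $n\geq N_0$, and assume the required bound for $N<n$. For $N_0\leq m\leq n$, the $m$-th equation gives
$$
\Big|\sum_{N\mid m}\beta_N\Big|\leq|b_m|+(V+1)\sum_{N<\log m}|\beta_N|\leq(C_2+V+1)\log^2n .
$$
For $m<N_0$ the left-hand side vanishes. By M\"obius inversion, $|\beta_n|\leq(C_2+V+1)\,d(n)\log^2n$, where $d(n)=n^{o(1)}$ is the number of divisors of $n$. This is at most $n^{1/4}$ if $N_0$ was chosen large enough.
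\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Walls in a space of discs}\label{s.walls}

We now begin the proof of Proposition~\ref{p.key}. The discs of area close to $A$ that contain a given point will be separated by a family of ``walls'', which behave much like the edges of a tree.

\subsection*{Counting walls that do not cross}

Let $X$ be a set, equipped with a family of \emph{walls}: a wall is an ordered pair $w=(w^-,w^+)$ of disjoint subsets of $X$. They need not cover $X$. A wall \emph{separates} two points if one lies in $w^-$ and the other in $w^+$. Two walls $w,w'$ \emph{cross} if the four sets $w^\pm\cap w'^\pm$ are all non-empty.

We write $w<w'$ if $w^+\cup w'^-=X$. This implies $w^-\subset w'^-$ and $w'^+\subset w^+$, so the relation is transitive. A \emph{chain} from $X'\subset X$ to $X''\subset X$ is a sequence $w_1<\dots<w_n$ with $X'\subset w_1^-$ and $X''\subset w_n^+$. Let $c(X',X'')$ be the supremum of the lengths of these chains, or $0$ if there is none. We abbreviate $\{x\}$ to $x$ and $\{x,y\}$ to $xy$.

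Given a chain and a point $z\in X$, the walls with $z\in w_i^+$ form an initial segment, the walls with $z\in w_i^-$ form a final segment, and at most one wall remains. Hence
\begin{equation}\label{e.split}
c(x,y)\leq c(x,yz)+c(xz,y)+1\leq c(x,z)+c(z,y)+1.
\end{equation}

\begin{lemm}\label{l.count}
Assume that no two walls cross.
\begin{enumerate}
\item If $w_1<\dots<w_m$ is a chain from $x$ to $yz$, and $w'_1<\dots<w'_n$ is a chain from $xz$ to $y$, with $m,n\geq2$, then $w_{m-1}<w'_2$.
\item If $c(x,y)$ is always finite, then $q(x,y)=c(x,y)-c(y,x)$ satisfies
$$
|q(x,y)+q(y,z)+q(z,x)|\leq9\qquad\mbox{for all }x,y,z\in X.
$$
\end{enumerate}
\end{lemm}

\begin{proof}
We have $x\in w_m^-\cap w_1'^-$, $z\in w_m^+\cap w_1'^-$ and $y\in w_m^+\cap w_1'^+$. Therefore $w_m^-\cap w_1'^+$ is empty. Any point outside $w_{m-1}^+\cup w_2'^-$ would belong to this set, which proves the first item.

Together with (\ref{e.split}), it gives
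$$
-2\leq c(x,y)-c(x,yz)-c(xz,y)\leq1.
$$
(If one of the last two terms is at most $1$, the left inequality is obvious.) We apply this to $c(x,y)+c(y,z)+c(z,x)$ and to $c(y,x)+c(z,y)+c(x,z)$. Each of them equals
$$
c(x,yz)+c(yz,x)+c(y,xz)+c(xz,y)+c(z,xy)+c(xy,z)
$$
up to an error in $[-6,3]$. The second item follows.
\end{proof}

\subsection*{Admissible discs and charts}

We embed $\bbD^2$ in a closed connected oriented surface $S$ whose area lies in $[3,4]$, for example a sphere. Fix $A,\delta$ with $0<20\delta<\min(A,1-A)$, and a point $p\in S$. The \emph{height} of a Borel set $B\subset S$ is
$$
\hgt(B)=\frac{\area(B)-A}{\delta}.
$$
A disc $x\subset S$ is \emph{admissible} at $p$ if $p\in\inte(x)$, and the heights of $x$ and $\inte(x)$ belong to $(-1,6)$. Let $X_p$ be the set of these discs.

Let $\bar\Sigma$ be the quotient of the Euclidean plane, with coordinates $(s_1,s_2)$, by the group generated by $-\mathrm{Id}$ and the integer translations. It is a sphere with a flat metric and four cone points $o_0,o_1,o_2,o_3$, the images of $(0,0)$, $(\frac12,0)$, $(0,\frac12)$, $(\frac12,\frac12)$. Let $\Sigma$ be the complement of these points. The strips $\{\frac1{10}\leq s_2\leq\frac2{10}\}$ and $\{\frac3{10}\leq s_2\leq\frac4{10}\}$ project to disjoint annuli $Y_-,Y_+\subset\Sigma$, and the line $\{s_2=\frac14\}$ projects to a Jordan curve $\sigma$. Each of these three sets separates $\{o_0,o_1\}$ from $\{o_2,o_3\}$.

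Let $\tau\in\{0,1,2\}$. A \emph{chart of type $\tau$} at $p$ consists of the following data.
\begin{itemize}
\item[--] A disc $E\subset S$, and three disjoint discs $B_0,B_1,B_2$ in its interior, with $p\in\inte(B_0)$. We put $B_3=S\setminus\inte(E)$ and $P=S\setminus(B_0\cup\dots\cup B_3)$, and we require
$$
\hgt(B_0)=2\tau-10,\qquad\area(B_1)=\area(B_2)=10\delta,\qquad\area(P)=\delta.
$$
\item[--] A homeomorphism $\psi:\Sigma\to P$ whose inverse extends to a continuous map $\pi:S\to\bar\Sigma$ sending each $B_i$ to $o_i$.
\end{itemize}
We denote the chart by $\psi$. No measure-theoretic condition is imposed on the map $\psi$. Note that $\area(E)<1$.

Every Jordan curve in $P$ bounds a disc in $E$. If this disc contains $p$, then it contains $B_0$, and its height and that of its interior belong to
\begin{equation}\label{e.heights}
[2\tau,2\tau+1]+10(i-1),
\end{equation}
where $i\in\{0,1,2\}$ is the number of the discs $B_1,B_2$ that it contains. In particular the disc is admissible when $i=1$.

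A loop $\gamma$ in $S$, not necessarily simple, is called \emph{balanced} if there are discs $x\subset x'$ in $X_p$ such that every path from $\inte(x)$ to $S\setminus x'$ meets $\gamma$. The boundary of an admissible disc is balanced. For every chart $\psi$, a loop in $\psi(Y_\pm)$ that goes once around this annulus is also balanced. The constraints on areas serve to prove the next lemma.

\begin{lemm}\label{l.diameter}
For every chart at $p$ and every balanced loop $\gamma$, the diameter of $\pi(\gamma)$ is at least $\frac1{10}$.
\end{lemm}

\begin{proof}
Otherwise $\pi(\gamma)$ lies in a disc $O\subset\bar\Sigma$ which contains at most one cone point. Indeed, pick a point of $\pi(\gamma)$. If it is within $\frac1{10}$ of a cone point, take the ball of radius $\frac15$ around that cone point. If not, take the ball of radius $\frac1{10}$ around the point itself.

The set $\Omega=\pi^{-1}(\bar\Sigma\setminus O)$ is open and connected, avoids $\gamma$, and contains at least three of the $B_i$. Let $x\subset x'$ be as in the definition of a balanced loop. Then either $\Omega$ avoids $\inte(x)$, or $\Omega\subset x'$. In the first case $p\notin\Omega$, so $\Omega$ contains $B_1,B_2,B_3$. Thus $\inte(x)$ lies in $B_0\cup P$, whose height is at most $-5$. In the second case $x'$ contains either $B_3$, whose area exceeds $2$, or $B_0\cup B_1\cup B_2$, whose height is at least $10$. Both cases contradict admissibility.
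\end{proof}

\subsection*{Horizontal and vertical paths}

The symmetric matrix
$$
F=\begin{pmatrix}5&2\\2&1\end{pmatrix}
$$
has determinant one and is congruent to the identity modulo $2$. It induces a homeomorphism of $\bar\Sigma$, still denoted by $F$, which fixes each cone point. Let $(u,v)$ be orthonormal linear coordinates in which $F(u,v)=(\lambda u,\lambda^{-1}v)$, with $\lambda=3+2\sqrt2$. We call the $u$-direction horizontal and the $v$-direction vertical. Both have irrational slope in the coordinates $(s_1,s_2)$.

Let $\psi$ be a chart and $\gamma$ a path in $P$. The oscillations of $u$ and $v$ along a lift of $\psi^{-1}\circ\gamma$ to the plane do not depend on the lift. For $a>0$, we say that $\gamma$ is \emph{$a$-horizontal} for $\psi$ if the oscillation of $u$ is at least $a$ and that of $v$ is at most $1/a$. Exchanging $u$ and $v$ defines \emph{$a$-vertical} paths. These conditions become stronger as $a$ increases. The map $\psi\circ F^n$ is a chart of the same type as $\psi$, and
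\begin{itemize}
\item[$(\star)$] a path is $a$-horizontal (resp.\ $b$-vertical) for $\psi$ if and only if it is $a\lambda^{-n}$-horizontal (resp.\ $b\lambda^n$-vertical) for $\psi\circ F^n$.
\end{itemize}

\begin{lemm}\label{l.paths}
There are absolute constants $\nu\in\bbN$ and $K\geq1$ such that the following hold for every chart $\psi$ at $p$.
\begin{enumerate}
\item If $ab\geq K$, then an $a$-horizontal path and a $b$-vertical path always meet, and they cannot be contained in the same Jordan curve.
\item If $\alpha$ is $K$-horizontal and $\beta$ is $K$-vertical, then the interior of each annulus $\psi(Y_\pm)$ contains a loop which goes once around it, and which is a concatenation of $\nu$ paths, each contained in $\alpha$ or in $\beta$.
\item If $ab\leq1/K$, and a balanced loop is a concatenation of at most $\nu$ paths, then one of these has a subpath which is $a$-horizontal or $b$-vertical.
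\end{enumerate}
\end{lemm}

\begin{proof}
All rectangles have horizontal and vertical sides. A \emph{horizontal crossing} of a rectangle is a path in it that joins its two vertical sides, and vertical crossings are defined likewise.

Let $R$ be a rectangle in the plane, with centre $o$, width $2e$ and height $2e'$. We claim that, for $a$ large enough, every $a$-horizontal path has a lift which contains a horizontal crossing of $R$. By minimality of irrational linear flows on the torus, there is $L$ such that every horizontal segment of length $L$ passes within $e'/2$ of $o+\bbZ^2$. A lift of an $a$-horizontal path stays within $1/a$ of a horizontal line, and its projection to this line covers a segment of length $a$. Consider the middle part, of length $L$, of that segment. If $a\geq\max(2/e',L+2e+e')$, we see that the lift contains a horizontal crossing of an integer translate of $R$. This proves the claim. The same holds for vertical paths.

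\emph{First item.} Choose a horizontal bar $R$ and a vertical bar $R'$ forming a plus sign, which is small and embeds in $\Sigma$. By the claim there is $M_0$ such that, for $a,b\geq M_0$, our two paths contain a horizontal crossing of $R$ and a vertical crossing of $R'$. We may take these crossings to be simple arcs. They meet, and neither contains an endpoint of the other. This cannot happen for two arcs of a Jordan curve. By $(\star)$, the conclusion extends to all $a,b$ with $ab\geq\lambda M_0^2$.

\emph{Second item.} In the interior of the strip defining $Y_\pm$, choose a staircase which is invariant under the translation by $(1,0)$ and has $\nu$ segments per period, alternately horizontal and vertical. Replace each segment by its closed $\eps$-neighbourhood for the norm $\max(|u|,|v|)$, with $\eps$ so small that these rectangles stay in the open strip. If $K$ is large, lifts of $\alpha$ provide horizontal crossings of the horizontal rectangles, and lifts of $\beta$ provide vertical crossings of the vertical ones. We choose them periodically. Two consecutive crossings meet in the square shared by their rectangles. Following them from one meeting point to the next gives the loop.

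\emph{Third item.} By Lemma~\ref{l.diameter}, the image under $\pi$ of one of the paths has diameter at least $1/(10\nu)$. This path has a subpath in $P$ whose image has diameter at least $1/(40\nu)$. This is clear if the image avoids the cone points. If it contains a cone point, then it runs across the ring of radii $1/(40\nu)$ and $1/(20\nu)$ around that point. Along the subpath, the larger of the oscillations of $u$ and $v$ is at least $\eta=1/(60\nu)$. Shorten the subpath until this quantity equals $\eta$. As $\eta\leq1/\eta$, the result is $\eta$-horizontal or $\eta$-vertical. This settles the case $a,b\leq\eta$, and by $(\star)$ the case $ab\leq\eta^2/\lambda$.
\end{proof}

\subsection*{The wall of a chart}

To a chart $\psi$ at $p$ we associate the pair $w(\psi)=(w^-,w^+)$, where
\begin{align*}
w^+&=\{x\in X_p,\ \partial x\mbox{ contains a path which is }K^3\mbox{-horizontal for }\psi\},\\
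w^-&=\{x\in X_p,\ \partial x\mbox{ contains a path which is }K^3\mbox{-vertical for }\psi\}.
\end{align*}
These sets are disjoint by the first item of Lemma~\ref{l.paths}. We say that the wall $w(\psi)$ has the type of $\psi$.

\begin{lemm}\label{l.walls}
These walls in $X_p$ have the following properties.
\begin{enumerate}
\item No wall separates two discs whose boundaries are disjoint.
\item No two walls cross.
\item If $\partial x$ and $\partial y$ lie in the image of a chart of type $\tau'$ at $p$, then no wall of type $\tau\neq\tau'$ separates $x$ and $y$.
\item There is an absolute constant $L\in\bbN$ such that, for every chart $\psi$ of type $\tau$, some chain of $30$ walls of type $\tau$ goes from the admissible disc bounded by $\psi(\sigma)$ to the one bounded by $\psi(F^L\sigma)$.
\end{enumerate}
\end{lemm}

\begin{proof}
The first item follows from the first item of Lemma~\ref{l.paths}.

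Suppose that $w=w(\psi)$ and $w'=w(\psi')$ cross, and choose $x_{ij}\in w^i\cap w'^j$ for $i,j\in\{+,-\}$. We apply the second item of Lemma~\ref{l.paths} twice in the chart $\psi'$. It gives a balanced loop $\gamma_+\subset\psi'(Y_+)$ made of $\nu$ paths, each contained in $\partial x_{++}$ or in $\partial x_{+-}$. It also gives a balanced loop $\gamma_-\subset\psi'(Y_-)$ made of $\nu$ paths, each contained in $\partial x_{-+}$ or in $\partial x_{--}$. These two loops are disjoint.

Now we look at them in the chart $\psi$. Each of the Jordan curves $\partial x_{++}$ and $\partial x_{+-}$ contains a $K^3$-horizontal path, and therefore contains no $K^{-2}$-vertical path. By the third item of Lemma~\ref{l.paths}, with $a=K$ and $b=K^{-2}$, the loop $\gamma_+$ has a $K$-horizontal subpath. Symmetrically, $\gamma_-$ has a $K$-vertical subpath. These subpaths must meet. This contradiction proves the second item.

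For the third item, let $\partial x$ and $\partial y$ lie in the image $P'$ of a chart of type $\tau'$, and suppose that $x$ and $y$ are separated by a wall $w(\psi)$ of type $\tau$. By Lemma~\ref{l.paths}, the open set $P'\cap\inte\,\psi(Y_+)$ contains a loop which is essential in $\psi(Y_+)$. So it contains a Jordan curve with the same property. This curve bounds a disc in $E$ which contains $p$ and has height in $[2\tau,2\tau+1]$. It also bounds a disc in the outer disc $E'$ of the second chart. The two discs are too small to cover $S$, so they coincide. Applying (\ref{e.heights}) to the second chart, we get $\tau=\tau'$.

For the last item, note that $F$ fixes the cone points, so every curve $\psi(F^n\sigma)$ bounds an admissible disc. Put $w_n=w(\psi\circ F^n)$. By $(\star)$, the set $w_n^+$ is defined by the paths that are $K^3\lambda^n$-horizontal for $\psi$, and $w_n^-$ by those that are $K^3\lambda^{-n}$-vertical for $\psi$. By the third item of Lemma~\ref{l.paths}, we have $w_n<w_{n+m}$ as soon as $\lambda^m\geq K^7$. The loop $\psi(\sigma)$, run once, is both $\eps$-horizontal and $\eps$-vertical for some absolute $\eps>0$. So the disc it bounds lies in $w_n^-$ when $\lambda^n\geq K^3/\eps$. The loop $\psi(F^L\sigma)$ is $\eps\lambda^L$-horizontal, so the disc it bounds lies in $w_n^+$ when $\lambda^{L-n}\geq K^3/\eps$. For $m$ large, we may thus take $L=31m$ and the chain $w_m<w_{2m}<\dots<w_{30m}$.
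\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of the quasi-morphisms}\label{s.qm}

\subsection*{Counting blocks}

The three types will allow us to tell a chain from its reverse. A \emph{block} is a chain $w_1<\dots<w_{72}$ in $X_p$ made of three \emph{runs}: $24$ walls of type $0$, then $24$ of type $1$, then $24$ of type $2$. We regard a block as the wall $(w_1^-,w_{72}^+)$. Its two sides are contained in those of $w_1$, so no two blocks cross. A chain of blocks is the same thing as a chain of walls obtained by concatenating blocks. We denote by $c_p$ and $q_p$ the functions $c$ and $q$ of section~\ref{s.walls} \emph{for the family of blocks}.

Let us check that $c_p$ is finite. By (\ref{e.split}) and the first item of Lemma~\ref{l.walls}, it is enough to join any two elements of $X_p$ by a finite sequence in which consecutive discs have disjoint boundaries. By slightly enlarging an admissible disc, and then enlarging or shrinking it, we reach a smooth admissible disc of area $A$. The space of smooth discs of area $A$ with $p$ in their interior is path connected, by the isotopy theorem for discs and Moser's lemma. Finally, nearby discs along such a path lie in the interior of a common admissible disc.

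Lemma~\ref{l.count} now gives
\begin{equation}\label{e.cocycle}
|q_p(x,y)+q_p(y,z)-q_p(x,z)|\leq9\qquad\mbox{for all }x,y,z\in X_p.
\end{equation}
An area-preserving homeomorphism $g$ of $S$ sends the admissible discs and the charts at $p$ to those at $g(p)$. Hence
\begin{equation}\label{e.equivariance}
q_{g(p)}(g(x),g(y))=q_p(x,y).
\end{equation}
Taking $g$ supported in $\inte(x)\cap\inte(y)$, we see that $p\mapsto q_p(x,y)$ is locally constant on this open set.

\subsection*{The diffeomorphism $T$}

\begin{lemm}\label{l.T}
There is a diffeomorphism $T$ of $\bbA$, of the form required in Proposition~\ref{p.key}, such that for all $A,\delta$ and all $p\in\{z\leq A-20\delta\}$, the disc $y_0=\{z\leq A+\frac32\delta\}$ satisfies
$$
q_p(y_0,T_{A,\delta}(y_0))\geq10.
$$
\end{lemm}

\begin{proof}
Through the identification of $\bbA$ with $\bbA_{A,\delta}$, a smooth essential Jordan curve in $\bbA$ bounds a disc containing $p$. The height of this disc does not depend on $A$ and $\delta$, and we call it the height of the curve. By Moser's lemma, two such curves of equal height are related by a compactly supported Hamiltonian diffeomorphism of $\bbA$.

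Since $\hgt(B_0)\geq-10$ and $\hgt(E)\leq15$, there are smooth charts of each type for which $\partial B_0$ and $\partial E$ are essential curves in $\bbA$. Such data, chosen in $\bbA$, give a chart at $p$ for all the $A,\delta,p$ under consideration. We choose inductively $120$ such charts $\psi_1,\dots,\psi_{120}$, where the type of $\psi_j$ is $j-1$ modulo $3$. Let $x_j$ and $y_j$ be the discs bounded by $\psi_j(\sigma)$ and $\psi_j(F^L\sigma)$. By (\ref{e.heights}), the height of $x_j$ differs from that of $y_{j-1}$. So, after moving $\psi_j$ by a Hamiltonian diffeomorphism of $\bbA$, we may assume that $\partial x_j$ is disjoint from $\partial y_{j-1}$. Finally, let $x_{121}$ be bounded by a smooth essential curve of height $\frac32$ disjoint from $\partial y_{120}$.

Choose a compactly supported Hamiltonian diffeomorphism $T$ of $\bbA$ that sends $\partial y_0$ to $\partial x_{121}$. After composing with a map supported away from $\partial y_0$, we may assume that its Calabi invariant vanishes. The products of commutators of the form allowed in Proposition~\ref{p.key} make up a non-trivial normal subgroup of the kernel of the Calabi invariant on $\bbA$. By Banyaga's theorem, $T$ is such a product. It remains to prove
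$$
c_p(y_0,x_{121})\geq40\qquad\mbox{and}\qquad c_p(x_{121},y_0)\leq30.
$$

For the first inequality, take for each $j$ a chain $w_{j,1}<\dots<w_{j,30}$ from $x_j$ to $y_j$, as given by Lemma~\ref{l.walls}. Observe that if $w<w'$, if $x\in w'^+$, and if $w'$ does not separate $x$ and $x'$, then $x'\in w^+$. Let $j<120$. Starting from $y_j\in w_{j,30}^+$, the first and third items of Lemma~\ref{l.walls} give successively
$$
x_{j+1}\in w_{j,29}^+,\qquad y_{j+1}\in w_{j,28}^+ .
$$
Symmetrically, from $x_{j+1}\in w_{j+1,1}^-$ we get $y_j\in w_{j+1,2}^-$ and $x_j\in w_{j+1,3}^-$. Thus $w_{j,1}<\dots<w_{j,28}$ is a chain from $x_j$ to $\{y_j,y_{j+1}\}$, and $w_{j+1,3}<\dots<w_{j+1,30}$ is a chain from $\{x_j,y_j\}$ to $y_{j+1}$. By Lemma~\ref{l.count}, $w_{j,27}<w_{j+1,4}$. The same observation gives $y_0\in w_{1,2}^-$ and $x_{121}\in w_{120,29}^+$. Therefore the walls $w_{j,i}$, with $1\leq j\leq120$ and $4\leq i\leq27$, form a chain of $40$ blocks from $y_0$ to $x_{121}$.

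For the second inequality, consider a chain of blocks from $x_{121}$ to $y_0$, and the sequence
$$
x_{121},\ y_{120},\ x_{120},\ \dots,\ y_1,\ x_1,\ y_0.
$$
A wall $w$ of the chain is \emph{good} if every term of the sequence lies in $w^-\cup w^+$. Each of the $240$ intermediate terms violates this for at most one wall. So at most $240/24=10$ runs contain no good wall. We discard the blocks containing these runs, and pick one good wall in each run of the $m$ remaining blocks.

Let $w$ be a good wall. The first term of the sequence that lies in $w^+$ is separated by $w$ from its predecessor. By the first and third items of Lemma~\ref{l.walls}, this term is $x_j$ for some $j=j(w)\in\{1,\dots,120\}$, and the type of $w$ is $j-1$ modulo $3$. If $w<w'$ then $w'^+\subset w^+$, so $j(w')\leq j(w)$. The chosen walls thus give a non-increasing sequence of $3m$ integers in $\{1,\dots,120\}$, each congruent modulo $3$ to its predecessor plus one. This sequence drops by at least $2$ at each step. Hence $2(3m-1)\leq119$, that is, $m\leq20$. The chain had at most $30$ blocks.
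\end{proof}

\subsection*{Integration over the marked point}

\begin{proof}[Proof of Proposition~\ref{p.key}]
A \emph{field} is a family $\xi=(\xi_p)_{p\in S}$, with $\xi_p\in X_p$, of the following kind: $S$ is partitioned into finitely many Borel sets, $\xi$ is constant on each of them, and the closure of each lies in the interior of the corresponding disc. Fields exist by compactness. The area-preserving homeomorphisms of $S$ act on fields by $(g\xi)_p=g(\xi_{g^{-1}(p)})$.

If $\xi$ and $\xi'$ are fields, then $p\mapsto q_p(\xi_p,\xi'_p)$ is Borel and bounded, by local constancy and compactness. For a Borel set $Z\subset S$ we may thus define
$$
Q_Z(\xi,\xi')=\int_Zq_p(\xi_p,\xi'_p)\,d\area(p).
$$
By (\ref{e.equivariance}), $Q_Z$ is invariant under the area-preserving homeomorphisms that preserve $Z$. By (\ref{e.cocycle}), the map $g\mapsto Q_Z(\xi,g\xi)$ is a quasi-morphism on this group, with defect at most $9\,\area(Z)$, and changing $\xi$ changes it by a bounded amount. Hence
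$$
\mu_Z(g)=\lim_{n\to\infty}\frac1nQ_Z(\xi,g^n\xi)
$$
is a homogeneous quasi-morphism, independent of $\xi$, with defect at most $18\,\area(Z)$. It is additive with respect to finite partitions of $Z$ into $g$-invariant Borel sets. We take $\mu=\mu_S$. The first item holds because $\area(S)\leq4$.

Let $g$ be supported in the interior of a smooth disc $D\subset S$ of area less than $1$. Every point of the compact set $Z=S\setminus\inte(D)$ lies in the interior of a smooth disc of area $A$ that avoids the support of $g$. Using finitely many of these discs, we build a field such that $(g^n\xi)_p=\xi_p$ for all $p\in Z$ and all $n$. Therefore
\begin{equation}\label{e.outside}
\mu_{S\setminus\inte(D)}(g)=0.
\end{equation}
If $\area(D)<A$, we may also take $\xi$ constant on $\inte(D)$, equal to a smooth disc of area $A$ whose interior contains $D$. This disc is $g$-invariant, so $\mu_{\inte(D)}(g)=0$. This proves the second item.

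Now let $t=T_{A,\delta}$, with $T$ given by Lemma~\ref{l.T}. Put $Z_1=\{z\leq A-20\delta\}$ and $Z_2=\bbA_{A,\delta}$. By (\ref{e.outside}),
$$
\mu(t)=\mu_{Z_1}(t)+\mu_{Z_2}(t).
$$
Take $\xi$ equal to $y_0$ on $Z_1$. The points of $Z_1$ are fixed by $t$. For each of them, Lemma~\ref{l.T} together with (\ref{e.cocycle}) and (\ref{e.equivariance}) gives
$$
q_p(y_0,t^n(y_0))\geq10n-9(n-1)\geq n.
$$
So $\mu_{Z_1}(t)\geq A-20\delta$. On the other hand, $t$ is a product of $r$ commutators of maps that preserve $Z_2$, and the defect of $\mu_{Z_2}$ is at most $18\cdot40\delta$. So $|\mu_{Z_2}(t)|\leq1440r\delta$. The third item follows, with $\eps_0=(40+2880r)^{-1}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further remarks}\label{s.remarks}

\subsection*{Fragmentation and Hofer's norm}

Fix $0<A<\rho\leq1$ and an integer $n\geq1$, and let $\delta$ tend to $0$. The diffeomorphism $T_{A,\delta}^n$ eventually has size less than $\rho$, and its $A$-norm remains at least $nA/144$. Its Hofer norm and the area of its support tend to $0$. Thus each property $(P_\rho)$ of \cite{LeRoux} already fails among the diffeomorphisms of arbitrarily small Hofer norm. In particular, for $A<1$ the norm $\|\cdot\|_A$ is unbounded on every Hofer ball of $G^\diff$.

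\subsection*{Other surfaces}

Let $S_0$ be a compact connected surface with an area form, and let $G_0(S_0)$ be the group generated by the area-preserving homeomorphisms supported in discs in the interior of $S_0$. Normalise the total area to $3$, embed $\bbD^2$ in $S_0$, and cap off the boundary components to get a closed surface $S$ of area at most $4$. The quasi-morphisms of section~\ref{s.qm} are defined on all the area-preserving homeomorphisms of $S$, and they vanish on those supported in any disc of area less than $A$. So the lower bounds of section~\ref{s.profiles} hold for the fragmentation norms of $G_0(S_0)$, and the upper bounds are inherited from the disc.

It follows that every gauge is, up to absolute constants and for $\rho\leq1$, a profile in $G_0(S_0)$. For gauges $\varphi$ and $\varphi'$, the corresponding normal subgroups of $G_0(S_0)$ satisfy $N_\varphi\subset N_{\varphi'}$ exactly when $\varphi=O(\varphi')$. The proof of Theorem~\ref{t.notsimple} shows that each of these subgroups surjects onto $\bbR$.

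\subsection*{The commutator subgroup}

Theorems~\ref{t.notsimple} and~\ref{t.link} exclude two descriptions of $[G,G]$, but they do not provide a correct one. Nor do they determine which $N_\varphi$ are contained in $\mathrm{FHomeo}$. A positive answer to the following question would characterise $[G,G]$ in the way $\mathrm{FHomeo}$ is defined, with commutator length in place of Hofer's norm.

\begin{ques}
Let $m$ be a positive integer, and let $g\in G$ be a uniform limit of products of $m$ commutators. Does $g$ belong to $[G,G]$?
\end{ques}

\end{document}
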